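\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\feas}{\mathbf{FEAS}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\sat}{\mathbf{3CNFSAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tc}{\mathbf{TC}^0/\poly}
\newcommand{\pslp}{\pp^{\mathrm{PosSLP}}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{$\diamond$}
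\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Real Feasibility Beyond Circuit Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bihan, Rojas and Stella proved that real feasibility is in $\pp$ for honest $n$-variate $(n+2)$-nomials with $n$ fixed, and is $\np$-hard for $n+n^\eps$ terms. We treat the range in between. For {\bf any} fixed number of terms, the problem has Boolean circuits of size polynomial in the sparse encoding. For $n+k$ terms, with $k$ fixed and $n$ {\bf arbitrary}, it has a uniform algorithm using polynomially many arithmetic operations. Both bounds are unconditional and hold on every input. For $n+k(n)$ terms with $k(n)\to\infty$, however slowly, polynomial time would contradict the Exponential Time Hypothesis. The circuit bound comes from a general theorem: on $s$-bit integer points, any set definable with the real exponential function is cut out by a single polynomial inequality of degree and bit-length $s^{O(1)}$. A bound that is both uniform and polynomial in bit operations remains open.
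\end{abstract}

\section{Introduction and Main Results}

The topology of a real zero set is bounded in terms of the numbers of variables and monomials alone. It is natural to hope that deciding whether the set is empty is similarly insensitive to the degree. Bihan, Rojas and Stella \cite{brs} confirmed this for $n+2$ monomials in a fixed number $n$ of variables. There the discriminant is a binomial, and its sign is that of a linear form in logarithms. With one more monomial this formula disappears. We show that the discriminant can be replaced by a much smaller polynomial, for any fixed number of monomials.

We keep the notation of \cite{brs}.

\begin{dfn}
Let $\cF_{n,m}$ be the set of $f=\sum_{i=1}^m c_ix^{a_i}\in\Z[x_1,\ldots,x_n]$ with exactly $m$ terms. Such an $f$ is {\bf honest}, written $f\in\cF^*_{n,m}$, if the $a_i$ affinely span $\R^n$. The total bit-length of the $c_i$ and $a_i$ is $\size(f)$. Write $\R_+=(0,\infty)$. For a family $\cF$, the problem $\feas_\R(\cF)$ (resp.\ $\feas_+(\cF)$) asks whether a given $f\in\cF$ has a root in $\R^n$ (resp.\ $\R^n_+$). \dia
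\end{dfn}

We use two models besides the Turing machine. The class $\tc\subseteq\mathbf{NC}^1/\poly\subseteq\pp/\poly$ consists of the problems solved by non-uniform Boolean circuits of polynomial size and constant depth, with majority gates. A {\bf unit-cost machine} reads its input in binary and performs $+,-,\times,\div$ and comparisons on rational numbers at cost one each, with no rounding operation. Polynomial time on such machines is the class $\pslp$ \cite{abkm}. Finally, the {\bf Exponential Time Hypothesis (ETH)} says that, for some $\delta>0$, $\sat$ in $\nu$ variables cannot be solved in time $O(2^{\delta\nu})$.

\subsection{Sparse Real Feasibility and Sign Polynomials}

The main theorem of \cite{brs} places both feasibility problems, for honest polynomials, in $\mathbf{NC}^1$ for $n+1$ terms and in $\pp$ for $n+2$ terms with $n$ fixed. It also proves them $\np$-hard for $n+n^\eps$ terms. We move the upper bounds from $2$ to every constant, and the lower bound from $n^\eps$ to arbitrarily slow growth.

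\begin{thm}\label{thm:big}
Let $\feas$ denote either $\feas_\R$ or $\feas_+$.
\begin{enumerate}
\item For every fixed $m$, $\feas\left(\bigcup_n\cF_{n,m}\right)\in\tc$. In particular, $\feas(\cF^*_{n,n+k})\in\pp/\poly$ for all fixed $n$ and $k$.
\item For every fixed $k$, $\feas\left(\bigcup_n\cF^*_{n,n+k}\right)\in\pslp$. That is, one unit-cost machine solves it for all $n$ in $\size(f)^{O_k(1)}$ steps.
\item Assume ETH. Let $k:\N\to\N$ be polynomially bounded and computable in time $n^{O(1)}$, with $k(n)\to\infty$. Then $\feas\left(\bigcup_n\cF^*_{n,n+k(n)}\right)\notin\pp$. Also, there is a $c>0$ such that, for each large constant $k$, $\feas\left(\bigcup_n\cF^*_{n,n+k}\right)$ cannot be solved in time $O(\size(f)^{ck})$.
\end{enumerate}
\end{thm}

By Assertion (1) and the Karp--Lipton Theorem, no fixed number of terms gives an $\np$-hard problem unless the polynomial hierarchy collapses. Assertion (3) also holds for unit-cost machines if ETH is assumed for those machines. Under that stronger hypothesis the threshold is exact: for nondecreasing $k(n)$, polynomially bounded and computable as above, polynomially many arithmetic operations suffice iff $k$ is bounded.

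\begin{ex}
Consider the tetranomials $f=c_0+c_1x^{a_1}+c_2x^{a_2}+c_3x^{a_3}$ with all $|c_i|,a_i\leq 2^s$. Their discriminants can have degree exponential in $s$. Nevertheless there is one integer polynomial $P_s$ in seven variables, with degree and coefficient bit-length $s^{O(1)}$, such that every one of these $f$ satisfies
\[ f \text{ has a positive root}\iff P_s(c_0,c_1,c_2,c_3,a_1,a_2,a_3)>0. \]
Note that the exponents of $f$ are among the {\bf variables} of $P_s$. \dia
\end{ex}

This is a case of our second theorem. A set is {\bf definable in $\R_{\exp}$} if it is described by a first-order formula over $\R$ using $+,\times,<,\exp$ and real constants.

\begin{thm}\label{thm:sign}
Let $X\subseteq\R^d$ be definable in $\R_{\exp}$. There is a constant $C$ such that, for each $s\geq2$, some $P_s\in\Z[x_1,\ldots,x_d]$ with degree and coefficient bit-length at most $s^C$ satisfies
\[ x\in X\iff P_s(x)>0\qquad\text{for all }x\in\Z^d\cap[-2^s,2^s]^d.\]
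In particular, membership of integer points in $X$ is in $\tc$.
\end{thm}

\begin{cor}\label{cor:top}
For fixed $n$ and $m$, the following are computable in $\tc$: (a) the sign of an $n$-variate $m$-nomial at a rational point; (b) the homeomorphism type, and hence the cardinality and Betti numbers, of the real zero set of an $n$-variate system with $m$ terms in all.
\end{cor}

The proof of Theorem \ref{thm:sign} needs no lower bound on the distance from an input to the boundary of $X$. We show instead that the inputs very close to the boundary lie on an algebraic set of lower dimension and small degree, and we then induct on dimension.

\begin{rem}
We do {\bf not} prove the strongest statement one could hope for, namely that $\feas\left(\bigcup_n\cF^*_{n,n+k}\right)\in\pp$ for fixed $k$. Assertion (1) is non-uniform and Assertion (2) counts arithmetic operations. So the uniform bit bounds of \cite{brs} are not subsumed, and whether $\feas_\R(\cF_{1,4})\in\pp$ stays open. For unbounded $n$ there is a known obstacle already at $k=2$. Given positive rationals $\alpha_i$ and positive integers $e_0,\ldots,e_n$ with sum $D$, the weighted Arithmetic-Geometric Inequality shows that
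$e_0\alpha_0+\sum_{i\geq1}e_i\alpha_ix_i^D-Dx_1^{e_1}\cdots x_n^{e_n}$
has a positive root iff $\prod_i\alpha_i^{e_i}\leq1$. This comparison is known to be in $\pp$ only under conjectures such as that of Lang and Waldschmidt \cite{esy}. \dia
\end{rem}

\subsection{Related Work}

The polynomial bit bounds we know of since \cite{brs} either keep to $n+2$ monomials or exclude some inputs. Rojas \cite{rojas} counts the real roots of generic systems supported on $n+2$ points, for fixed $n$. Bastani, Hillar, Popov and Rojas \cite{bhpr} count the real roots of most tetranomials, and \cite{depr} treats most $(n+2)$-nomials. Koiran \cite{koiran} asked for the sign of a trinomial at a rational point in polynomial time, and Boniface, Deng and Rojas \cite{bdr} achieve this for most inputs. Corollary \ref{cor:top} answers the non-uniform version of his question for all inputs and any fixed number of terms. We know of no earlier worst-case polynomial bound on Boolean circuit size, even for $\feas_\R(\cF_{1,4})$.

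For arithmetic complexity, Sagraloff \cite{sag} gave a polynomial bound for all {\bf uni}variate sparse polynomials, and $(n+2)$-nomials are studied in \cite{prt}. Meiburg \cite[Thm.\ 25]{meiburg} extends the univariate bound to nested root extractions. The same paper, like a parallel preprint of OpenAI, places general real feasibility in the counting hierarchy. Assertion (2) appears to be new for every $k\geq3$.

We borrow several ideas. Trapping rational points on hypersurfaces is the method of Bombieri, Pila and Wilkie \cite{bp,pw}, which Habegger \cite{hab} extended to points near a definable set. Our polynomial bounds rest on the parametrization lemma from the proof of Wilkie's conjecture by Binyamini, Novikov and Zak \cite{bnz}. Those papers count points, which gives no information on membership in an open set. Related in spirit are Cheng's polylogarithmic exceptional sets for sums of roots of unity \cite{cheng}, and the use of non-uniformity by Balaji and Datta \cite{bd} for sums of square roots of unary integers. Our algorithm uses the Gale duality of Bihan and Sottile \cite{bs} and follows the outline of the Khovanskii--Rolle continuation of Bates and Sottile \cite{bates}. We replace path tracking by a mixture of bisection and Newton's method, as in \cite{ye}. Deriving lower bounds from ETH through $q$-SUM is standard \cite{patwil}.

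\section{Background and Ancillary Results}

We state the reduction behind our lower bound, then two facts about exponent vectors, and then the tools for the two upper bounds. {\bf The proofs are postponed to the Appendix.} All distances use the maximum norm.

\subsection{A Reduction from $q$-SUM}

An instance of {\bf $q$-SUM} consists of $q$ lists of integers $(u_{l,1},\ldots,u_{l,N})$ and an integer $u_0$. It is solvable if $u_{1,i_1}+\cdots+u_{q,i_q}=u_0$ for some $i_1,\ldots,i_q$.

\begin{lemma}\label{lemma:sum}
Given such an instance and any $k\geq17q+4$, put $n=qN+2$. In time polynomial in $k$ and the size of the instance we can construct an $f\in\cF^*_{n,n+k}$ that has a positive root if the instance is solvable, and no real root otherwise.
\end{lemma}

The case $N=2$ is Subset Sum. Repeating list entries until $n^\eps\geq17q+4$ therefore recovers the $\np$-hardness result of \cite{brs}.

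\subsection{Exponent Vectors and Orthants}

\begin{lemma}\label{lemma:few}
For each $f\in\cF_{n,m}$ there is a set of at most $m3^m$ variables such that setting all other variables to $1$ changes neither $f(\R^n)$ nor $f(\R^n_+)$.
\end{lemma}

\begin{dfn}
The {\bf excess} of $f=\sum_{i=1}^mc_ix^{a_i}$ is the dimension of
$\cB(f):=\{b\in\R^m\mid\sum_ib_i=0,\ \sum_ib_ia_i=0\}$. \dia
\end{dfn}

Members of $\cF^*_{n,n+k}$ have excess $k-1$, and deleting terms never increases the excess.

\begin{lemma}\label{lemma:orth}
For fixed $r$, $\feas_\R$ for polynomials of excess at most $r$ reduces, by a polynomial-time Turing reduction, to $\feas_+$ for polynomials of excess at most $r$.
\end{lemma}

\subsection{Grid Points Near Tame Sets}

The restricted sub-Pfaffian sets form an o-minimal structure. They are filtered by classes $\Omega_{F,D}$, where $F$ is called the format and $D$ the degree. We need only the following properties.

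\begin{thm}\label{thm:bnz}
{\rm\cite[Secs.\ 2--3, proof of Cor.\ 1, and Lemma 2]{bnz}}
\begin{enumerate}
\item The zero set of any $P\in\R[x_1,\ldots,x_d]$ lies in $\Omega_{d,\deg P}$. A complement, projection, product with $\R$, finite union or finite intersection raises the format by at most one, and its degree is the sum of the degrees involved.
\item Let $Y\subseteq\R^e$ be given by a quantifier-free formula of $\R_{\exp}$. Then $Y\cap[-M,M]^e$ lies in a class $\Omega_{F,D}$ independent of $M$.
\item Let $Y\subseteq[0,1]^d$ lie in $\Omega_{F,D}$ and have dimension $\mu$. For all $r\in\N$ and $\eps>0$ there are $\poly_F(D,r,|\log\eps|)$ maps $\phi:(0,1)^\mu\to Y$ of class $C^r$, with all partial derivatives of order at most $r$ bounded by $1$, such that every point of $Y$ is within $\eps$ of one of their images. \qed
\end{enumerate}
\end{thm}

\begin{dfn}
Fix $d$. A subset of $\R^d$ depending on $s$ is {\bf tame} if it lies in $\Omega_{O(1),\poly(s)}$. It is {\bf simple} if it is a Boolean combination of sign conditions on $\poly(s)$ polynomials of degree $\poly(s)$, with arbitrary real coefficients. We put $\Gamma:=2^{-s}\Z^d\cap[0,1]^d$. \dia
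\end{dfn}

Both classes are closed under first-order definitions of bounded length. By cylindrical algebraic decomposition \cite[Ch.\ 11]{bpr}, a simple set has $\poly(s)$ connected components, all simple. It is also a union of $\poly(s)$ conjunctions of sign conditions, so it is tame.

\begin{lemma}\label{lemma:tube}
Let $Y\subseteq[0,1]^d$ be tame of dimension $\mu<d$. For large $s$ there are simple sets $T$ and $W$ with $Y\subseteq T$, $\ T\cap\Gamma\subseteq W$, and $\dim W\leq\mu$.
\end{lemma}

\begin{lemma}\label{lemma:one}
If $S$ is simple, there is an integer polynomial $P$ with degree and coefficient bit-length $\poly(s)$ such that $S$ and $\{P>0\}$ contain the same points of $\Z^d\cap[-2^s,2^s]^d$.
\end{lemma}

\subsection{Solving Gale Dual Systems at Generic Parameters}

Here $s$ is the input size and all ambient dimensions are bounded by a constant. Put $E(N):=2^{2^N}$, which a unit-cost machine computes by $N$ squarings.

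\begin{dfn}
Encode semialgebraic sets and maps by quantifier-free formulas with densely written integer polynomials. An object is {\bf short} if its encoding can be computed from the input in $\poly(s)$ bit operations. It is {\bf moderate} if it has an encoding of length $2^{\poly(s)}$. \dia
\end{dfn}

In a bounded number of variables, quantifier elimination and cylindrical decomposition take polynomial time \cite[Ch.\ 11]{bpr}. So both notions are preserved by first-order definitions of bounded length and by passing to cells. Moderate objects occur only in our estimates and are never written down.

\begin{dfn}
A point $p\in\R^e$ is {\bf $(\sigma,N)$-generic} if $|p|\leq E(N)$ and $|Q(p)|\geq1/E(N)$ for every nonzero integer polynomial $Q$ of degree at most $2^\sigma$ with coefficients bounded by $E(\sigma)$. A statement holds {\bf for generic $p$} if, for some $\sigma=\poly(s)$, it holds for all $N$ and all $(\sigma,N)$-generic $p$. In such a statement, a number is {\bf controlled} if its modulus is at most $E(\poly(s,N))$. \dia
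\end{dfn}

Genericity survives deleting coordinates, permuting them, and increasing $N$. The polynomials hidden in our notation do not depend on the input, so they can be built into an algorithm.

\begin{lemma}\label{lemma:gen}\mbox{}
\begin{enumerate}
\item A generic $p$ avoids any given moderate set with empty interior. The value at $p$ of any given moderate function is controlled.
\item Let $\sigma'=\poly(s)$. For generic $p$ there is an $M_0=\poly(s,N)$ such that, for all $M\geq M_0$, the point $(p,E(M))$ is $(\sigma',\poly(s,N,M))$-generic. Moreover, for {\bf every} real $t$ with $|t|\leq E(M)$, so are at least two of the three points $(p,t+i/E(M))$, $i=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{thm}\label{thm:solve}
Fix $e,d,r$. Let $S\subseteq\R^e\times\R^d$ be short, with all fibers $S_p\subseteq\R^d$ of dimension at most $r$. Let $g_1,\ldots,g_L\in\Z[x_1,\ldots,x_d]$ be a short list of polynomials, positive on every $S_p$. For $1\leq j\leq r$ let $\Phi_j=\prod_ig_i^{b_{ij}}$, where the $b_{ij}$ are given integers with $\poly(s)$ bits. Then for generic $(p,\gamma)\in\Q^e\times\Q^r$ the set
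\[ Z:=\{x\in S_p\mid\Phi(x)=\gamma\}\]
is finite. Given $(p,\gamma)$ in its registers, a unit-cost machine lists the points of $Z$, each once and to within $1/E(N)$, in $\poly(s,N)$ steps.
\end{thm}

The $\Phi_j$ have exponential degree. The theorem exploits the fact that the forms $d\log\Phi_j=\sum_ib_{ij}\,dg_i/g_i$ are nevertheless short.

\section{The Proofs of Our Main Results: Theorems \ref{thm:sign} and \ref{thm:big}}

The shorter arguments come first.

\subsection{Proving Theorem \ref{thm:sign} and Corollary \ref{cor:top}}\label{sub:sign}

Finitely many values of $s$ can be handled by interpolation, so let $s$ be large. By Wilkie's Theorem \cite{wilkie}, $X$ is the projection of a set given by a quantifier-free formula. Intersecting that set with a large enough cube does not change which points of our finite grid lie in its projection. By Theorem \ref{thm:bnz}(2) we may thus assume that $X$ is tame. After an affine rescaling, and replacing $s$ by $s+1$, the grid becomes $\Gamma$. By Lemma \ref{lemma:one} it is enough to prove the following claim and take $V=[0,1]^d$.

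\head{Claim:} {\em For each simple $V\subseteq[0,1]^d$ there is a simple $S$ with $S\cap\Gamma=X\cap V\cap\Gamma$.}

\medskip
We induct on $\dim V$, the case $V=\emptyset$ being trivial. The relative boundary
\[ Y:=V\cap\overline{V\cap X}\cap\overline{V\setminus X}\]
is tame. Each of its points lies in $\overline A\setminus A$ for $A=V\cap X$ or for $A=V\setminus X$. For nonempty $A$ in an o-minimal structure we have $\dim(\overline A\setminus A)<\dim A$ \cite[Ch.\ 4]{dries}. Hence $\dim Y<\dim V$. Take $T$ and $W$ from Lemma \ref{lemma:tube}, both empty if $Y$ is empty.

A connected component of $V\setminus T$ misses $Y$, so it is either contained in $X$ or disjoint from $X$. Let $S_1$ be the union of the components contained in $X$. This set is simple, and it contains every point of $X\cap V\cap\Gamma$ outside $T$. The remaining points lie in $V\cap W$, which is simple and of smaller dimension than $V$. By induction there is a simple $S_2$ with $S_2\cap\Gamma=X\cap V\cap W\cap\Gamma$. Take $S=S_1\cup S_2$. The induction has at most $d+1$ levels, so all bounds stay polynomial. This proves the claim.

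Finally, $P_s$ has $\poly(s)$ terms, and iterated sums and products of integers have constant-depth threshold circuits of polynomial size \cite{hab02}. So the test $P_s(x)>0$ is in $\tc$. \qed

\head{Proof of Corollary \ref{cor:top}:} Define $\pi(x,a,e)$ to be $\exp(a\log x)$ for $x>0$ and $(1-2e)\exp(a\log|x|)$ for $x<0$. Put $\pi(0,0,e)=1$, and $\pi(0,a,e)=0$ for $a\neq0$. Then $\pi$ is definable in $\R_{\exp}$, and $\pi(x,a,a\bmod2)=x^a$ for integers $a\geq0$. So the $n$-variate sums of $m$ monomials belong to one definable family, whose parameters are the coefficients, the exponents, and the parities of the exponents. Part (a) follows from Theorem \ref{thm:sign}, with the numerators and denominators of the point as further coordinates. For (b), definable triviality \cite[Ch.\ 9]{dries} splits the parameter space into finitely many definable sets, on each of which the zero set has constant homeomorphism type. Apply Theorem \ref{thm:sign} to each. \qed

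\subsection{Proving Theorem \ref{thm:big}}

\noindent{\bf Assertion (1):} Let $n_0=m3^m$. In the definable family of Section \ref{sub:sign} with $n_0$ variables, the parameters for which there is a real (resp.\ positive) root form a definable set. Repeated exponent vectors and unused variables are allowed here. So Theorem \ref{thm:sign} settles the case $n\leq n_0$. For larger $n$, Lemma \ref{lemma:few} shows that $f$ has a root iff one of its $\binom{n}{n_0}$ restrictions to $n_0$ variables has one. This is an OR of polynomially many circuits of the same kind. \qed

\head{Assertion (3):} By the Sparsification Lemma \cite{ipz}, ETH gives a $\delta>0$ such that $\sat$ with $\nu$ variables and clauses in total cannot be solved in time $O(2^{\delta\nu})$. The textbook reduction turns such a formula into a Subset Sum instance with at most $2\nu$ integers of $O(\nu)$ bits. Fix $q$, split these integers into $q$ nearly equal groups, and list the subset sums of each group. We get a $q$-SUM instance with $N=2^{\lceil2\nu/q\rceil}$.

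When $17q+4\leq k\leq n^{O(1)}$, Lemma \ref{lemma:sum} produces an equivalent $f\in\cF^*_{n,n+k}$ in time $O((N\nu)^{c_0})$, with $c_0$ independent of $q$. A feasibility algorithm with running time $O(\size(f)^\omega)$, where $\omega\geq1$, then solves $\sat$ in time $2^{2c_0\omega\nu/q}\nu^{O(1)}$. Hence $\omega\geq\delta q/(2c_0)$. For constant $k$, take $q=\lfloor(k-4)/17\rfloor$. If $k(n)\to\infty$, every fixed $q$ is admissible once $\nu$ is large, so no $\omega$ is possible. \qed

\head{Assertion (2):} By Lemma \ref{lemma:orth} it suffices to detect positive roots of $f=\sum_{i=1}^mc_ix^{a_i}$ when the excess $r$ is at most $k-1$. If $\sum_ic_i=0$ then $(1,\ldots,1)$ is a root. Otherwise we may assume $\sum_ic_i>0$. Compute a basis $b_1,\ldots,b_r\in\Z^m$ of $\cB(f)$. Put $w_i:=i|c_i|$, so that the ratios $c_i/w_i$ are distinct, and define
\[ \Sigma:=\{y\in\R^m_+\mid w\cdot y=1\},\qquad\Psi(y):=(y^{b_1},\ldots,y^{b_r}).\]
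Taking logarithms shows that $V:=\Sigma\cap\Psi^{-1}(1,\ldots,1)$ consists of the vectors $(x^{a_i})_i$, $x\in\R^n_+$, rescaled to lie in $\Sigma$. So $V$ is path connected, and $f$ has a positive root iff $c\cdot y$ vanishes somewhere on $V$. Let $U$ be the set of $(\theta,\eta,\gamma)\in\R_+^{r+2}$ for which some $y\in\Sigma$ satisfies
\begin{equation}\label{eq:U}
y_1\cdots y_m\geq\theta,\qquad c\cdot y=\eta,\qquad\Psi(y)=\gamma.
\end{equation}

\smallskip\noindent{\em Perturbing.} We claim that $f$ has a positive root iff
\begin{equation}\label{eq:eps}
(\eps_1,\eps_2,1+\eps_3,\ldots,1+\eps_{r+2})\in U,
\end{equation}
provided each $\eps_j>0$ is small enough in terms of $f$ and $\eps_1,\ldots,\eps_{j-1}$. Suppose there is a root. Take a path in $V$ from a point with $c\cdot y=0$ to a point with $c\cdot y>0$. For small $\theta$ and $\eta$ it satisfies $\prod y_i>\theta$, and its ends lie strictly on opposite sides of $c\cdot y=\eta$. For $\gamma$ near $(1,\ldots,1)$, multiply the path coordinatewise by a vector $\rho$ near $(1,\ldots,1)$ with $\Psi(\rho)=\gamma$, and rescale it into $\Sigma$. Both properties persist, so the new path contains a solution of (\ref{eq:U}). Now suppose there is no root. The set $\{y\in\Sigma\mid\prod y_i\geq\theta\}$ is compact, so its image under $(c\cdot y,\Psi)$ misses a neighborhood of $(0,1,\ldots,1)$. The claim follows.

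\smallskip\noindent{\em Reducing the dimension.} If (\ref{eq:U}) has a solution, choose one maximizing $\prod y_i$. At that point the gradients of $\sum\log y_i$, $w\cdot y$, $c\cdot y$ and the $\log\Psi_j$ are linearly dependent. Multiplying $i$-th coordinates by $y_i$ gives
\begin{equation}\label{eq:lag}
(\lambda w_i+\lambda'c_i)\,y_i=z_i\ \text{ for all } i,\qquad z\in\Lambda:=\mathrm{span}\{(1,\ldots,1),b_1,\ldots,b_r\}.
\end{equation}
Here $(\lambda,\lambda')\neq0$, because the $r+1$ vectors spanning $\Lambda$ are independent. At most one factor $\lambda w_i+\lambda'c_i$ vanishes, and the corresponding $y_i$ is determined by $w\cdot y=1$. So $y$ is one of $m+1$ short rational functions of $(\lambda,\lambda',z)\in\R^2\times\Lambda$. This space has bounded dimension, so $U$ is moderate.

For a fixed ratio $[\lambda:\lambda']$, the $y\in\R^m$ satisfying (\ref{eq:lag}) for some $z$ form a linear space of dimension $r+1$. Indeed, a vanishing factor frees $y_i$ but imposes the nontrivial condition $z_i=0$. This space meets $\Sigma$ in dimension at most $r$, while $(\eta,\gamma)$ ranges over $r+1$ dimensions. So the $m+1$ ratios for which $\lambda'=0$ or a factor vanishes contribute a moderate subset of $U$ with empty interior. By Lemma \ref{lemma:gen}, a generic $(\theta,\eta,\gamma)$ therefore lies in $U$ iff the $r+1$ equations $c\cdot y=\eta$, $\Psi(y)=\gamma$ have a solution in
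\[ S_\theta:=\Big\{(\lambda,z)\in\R\times\Lambda\ \Big|\ z_i(\lambda w_i+c_i)>0\text{ for all }i,\ \ w\cdot y=1,\ \ c\cdot y>0,\ \ \prod y_i\geq\theta\Big\},\]
where $y_i:=z_i/(\lambda w_i+c_i)$. This family is short, and $\dim S_\theta\leq r+1$. A positive rational function $P/Q$ is the quotient of the positive polynomials $PQ$ and $Q^2$. So Theorem \ref{thm:solve} decides whether a generic rational point lies in $U$.

\smallskip\noindent{\em Choosing the point.} Let $\sigma=\poly(s)$ be large enough for the genericity just used, and so large that the encoding of $U$ has length at most $2^\sigma$. Take $\eps_j:=1/E(jM)$ with $M=2\sigma+O(1)$. Consider a nonzero integer polynomial of degree at most $2^\sigma$ with coefficients bounded by $E(\sigma)$. Evaluate it at the point in (\ref{eq:eps}) and expand in the $\eps_j$. The moduli of the new coefficients sum to at most $E(\sigma+O(1))$. Among the monomials that occur, take the lexicographically least, comparing exponents of $\eps_{r+2}$ first. The ratio of any other monomial to this one is, for some $j$, at most
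\[\eps_j/(\eps_1\cdots\eps_{j-1})^{2^\sigma}\leq1/E(M-1).\]
So the least term is more than twice as large as all the others together. Hence our point is $(\sigma,\poly(s))$-generic. Also, every polynomial in the encoding of $U$ has the same sign there as it has when the $\eps_j$ are successively taken arbitrarily small. Thus (\ref{eq:eps}) holds at our point iff $f$ has a positive root. One application of Theorem \ref{thm:solve} decides this in $\poly(s)$ steps. \qed

\section*{Appendix: Postponed Proofs}

\subsection*{A.1\quad The Reductions}

\noindent{\bf Proof of Lemma \ref{lemma:sum}:} Let $G$ be the maximum of $2$, $q$, $N$ and the moduli of the given integers. Write $O^*(\cdot)$ for a bound up to a factor $G^{O(1)}$. Let $K=G^c$, where the absolute constant $c$ is chosen large at the end. The implied exponents will not depend on $c$.

Take real variables $z_0$ and $z_{l,i}$, and let $\cL$ be the list of the $qN+2q+2$ linear forms
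\[ -z_{l,i},\qquad\pm\Big(\sum_iz_{l,i}-z_0\Big),\qquad\pm\Big(\sum_{l,i}u_{l,i}z_{l,i}-u_0z_0\Big).\]
Put $C=\#\cL+4$, $X_l=\sum_ii\,z_{l,i}$ and $Y_l=\sum_ii^2z_{l,i}$. Writing $\langle X\rangle:=K(e^{X/K}-1)$, define
\[ Q_l:=\langle z_0\rangle\langle Y_l\rangle-\langle X_l\rangle^2,\qquad
F:=\sum_{L\in\cL}e^{KL}+3Ce^{-z_0}+\frac{e^{z_0}}{3C}+K\sum_lQ_l^2-C.\]
For $z=O^*(1)$ we have $Q_l=z_0Y_l-X_l^2+O^*(1/K)$.

Suppose $(i_1,\ldots,i_q)$ is a solution. Set $z_0$ and all $z_{l,i_l}$ to $\log(3C)$, and the other variables to $0$. Then every $L$ is at most $0$ and $z_0Y_l=X_l^2$. So $F\leq\#\cL+2+O^*(1/K)-C\leq-1$.

Conversely, suppose $F(z)\leq0$. Each nonnegative summand is then at most $C$. So $L(z)\leq(\log C)/K$ for all $L\in\cL$, $\ 1<z_0\leq\log(3C^2)$, and $Q_l=O^*(K^{-1/2})$. Hence $(z_{l,i}/z_0)_i$ is within $O^*(1/K)$ of a probability distribution on $\{1,\ldots,N\}$, and this distribution has variance $O^*(K^{-1/2})$. Let $i_l$ be an integer nearest to its mean. By Chebyshev's Inequality the mass away from $i_l$ is at most four times the variance. The last pair of forms in $\cL$ now gives $|\sum_lu_{l,i_l}-u_0|=O^*(K^{-1/2})<1$. So the instance is solvable.

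In the $n-1$ variables $x=e^{z/K}$, the function $3CF$ is a Laurent polynomial with integer coefficients and polynomial size. The constant term of $Q_l$ cancels, leaving at most $5$ terms, so $Q_l^2$ has at most $15$. Thus $F$ has at most $qN+17q+5\leq n+k-1$ terms. The exponent vectors in the $Q_l^2$ are nonnegative and nonzero. So the constant term of $F$ is nonzero, and the terms $x_0^{-K}$ and $x_{l,i}^{-K^2}$ survive. Hence the support of $F$ affinely spans $\R^{n-1}$.

Choose a monomial $x^v$, $v\geq0$, that clears the negative exponents. With one new variable $y$, put
\[ g(x,y):=1+\sum_{j=2}^Jy^j+3C(n+k)\,y\,x^vF,\]
where $J\in\{1,\ldots,n+k\}$ is chosen to make the number of terms exactly $n+k$. Then $g$ is honest. If the instance is unsolvable then $g\geq1$ on $\R^n_+$, and hence on its closure. If it is solvable, the point found above has all $x$-coordinates at least $1$. There $g(x,1)<0<g(x,0)$, so $g$ has a positive root. Obtain $f$ from $g$ by replacing every variable by its square. \qed

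\head{Proof of Lemma \ref{lemma:few}:} Each variable has a row of $m$ exponents. Its {\em type} records which entries are zero, which are odd, and which are even and positive. For each of the $3^m$ types, keep at most $m$ variables whose rows span the same space as all rows of that type.

Consider the factor that the variables of one type contribute to the vector of monomials. If none of them is zero, this factor is the coordinatewise exponential of an element of the row span, times a common sign in the odd positions. If one of them is zero, the factor is $1$ in the zero positions and $0$ elsewhere. The kept variables alone produce all these factors, and positive values produce all those with sign $+$. \qed

\head{Proof of Lemma \ref{lemma:orth}:} If $f(0)=0$ we are done, so assume $f(0)>0$. We first detect roots with all coordinates nonzero. Find the vertices of the Newton polytope by linear programming. If a vertex has an odd coordinate, then $f$ takes a negative value in some open orthant. Since $f$ is positive near $0$, it has a root in that orthant. Otherwise, sign changes of the variables affect only the non-vertex terms, of which there are at most $r$. So they produce at most $2^r$ polynomials, which linear algebra modulo $2$ finds. Test each for a positive root.

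Suppose no root was found. Then $f\geq0$ on $\R^n$. At any real root $x$ the gradient therefore vanishes, and so $(c_ix^{a_i})_i\in\cB(f)$. Let $J$ be the support of this vector. The variables occurring in the terms indexed by $J$ are nonzero at $x$. So setting all other variables to $0$ leaves exactly these terms, and their sum has a root with nonzero coordinates.

The coordinate functionals on $\cB(f)$ that vanish at a given vector are exactly those in the span of at most $r$ of them. So we can list at most $(m+1)^r$ candidates for $J$. For each one, set the other variables to $0$ and apply the first paragraph. Any root found this way gives a root of $f$. \qed

\subsection*{A.2\quad Sign Polynomials}

\noindent{\bf Proof of Lemma \ref{lemma:tube}:} Put $\delta=s^d$, $r=2d\delta s$ and $\eps=2^{-3r}$. Theorem \ref{thm:bnz}(3) gives $\poly(s)$ maps $\phi$. Fix one. All Taylor polynomials below have degree less than $r$ and are taken at the center of $(0,1)^\mu$, so they have at most $r^\mu$ coefficients.

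Let $g$ be a product of at most $d\delta$ coordinate functions of $\phi$. By the Leibniz rule, $|\partial^\alpha g|\leq(d\delta)^{|\alpha|}$ for $|\alpha|\leq r$. For $s\geq6d$, the Taylor coefficients of $g$ are therefore at most $e^{d^2\delta}\leq2^r$ in modulus, and the remainder is at most
\[ \frac{(\mu d\delta/2)^r}{r!}\leq\Big(\frac{ed}{4s}\Big)^r\leq\eps.\]
In particular, $\phi$ is within $\eps$ of its Taylor polynomial $\psi$. Let $T_\phi$ be the set of points at distance at most $2\eps$ from $\psi((0,1)^\mu)$. This set is simple. It contains every point within $\eps$ of the image of $\phi$, and each of its points is within $3\eps$ of that image.

Choose $\mu+1$ of the $d$ coordinates. There are $M=\delta^{\mu+1}$ monomials in them with all exponents less than $\delta$. Consider the more than $2^{rM}$ combinations $Q$ of these monomials with coefficients in $\{0,\ldots,2^r\}$. For large $s$, the Taylor coefficients of $Q\circ\phi$ lie in $[-2^{3r},2^{3r}]$. So the coefficient vectors fall into at most $2^{5r\cdot r^\mu}$ boxes of side $2^{-r}$. Since $\mu<d$, for large $s$ we have
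\[ M/r^\mu=\delta/(2ds)^\mu\geq s/(2d)^\mu>5.\]
Hence two combinations share a box. Their difference is a nonzero integer polynomial $Q$ with coefficients bounded by $2^r$, such that the Taylor coefficients of $Q\circ\phi$ are bounded by $2^{-r}$. On $[0,1]^d$ it has Lipschitz constant at most $d\delta M2^r$. So for $x\in T_\phi\cap\Gamma$ and large $s$,
\[ |Q(x)|\leq r^\mu2^{-r}+M2^r\eps+3\eps\,d\delta M2^r<2^{-r/2}=2^{-d\delta s}.\]
But $2^{d\delta s}Q(x)$ is an integer. Therefore $Q(x)=0$.

Let $W_\phi$ be the common zero set of these $Q$, one for each choice of $\mu+1$ coordinates. No projection of $W_\phi$ to $\mu+1$ coordinates has interior, so $\dim W_\phi\leq\mu$. Take $T=\bigcup T_\phi$ and $W=\bigcup W_\phi$. \qed

\head{Proof of Lemma \ref{lemma:one}:} We first make the coefficients integral. Let $Q$ be a polynomial in the description of $S$. For a polynomial $Q'$ of degree at most $\deg Q$ with unknown coefficients, impose at each grid point $x$ the condition $Q'(x)\geq1$, $Q'(x)=0$ or $Q'(x)\leq-1$, according to the sign of $Q(x)$. A multiple of $Q$ satisfies these conditions, so they define a nonempty polyhedron. A minimal face of it is defined by $\poly(s)$ linear equations with $\poly(s)$-bit entries. By Cramer's Rule it contains a rational point of size $\poly(s)$. Clear denominators and replace $Q$ by the result.

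At integer points, $Q>0$ is equivalent to $2Q-1>0$, and $Q\geq0$ to $2Q+1>0$. So on the grid, $S$ is an OR of $\poly(s)$ ANDs of $\poly(s)$ conditions $Q>0$, where each $Q$ takes odd values.

We merge these conditions using Newman's rational approximation to the sign function, as in \cite{bers}. Suppose $Q_1,\ldots,Q_L$ take odd values of modulus at most $2^B$ on the grid. Put
\[ p(t):=\prod_{i=1}^B(t+2^i),\qquad R(t):=\Big(\frac{p(-t)}{p(t)}\Big)^{2L},\qquad A:=\Big(1-\sum_jR(Q_j)\Big)\prod_jp(Q_j)^{2L}.\]
For odd $t\in[1,2^B]$, all the ratios $|2^i-t|/(2^i+t)$ lie in $(0,1)$, and one is at most $1/3$. So $R(t)\leq9^{-L}$ and $R(-t)\geq9^L$. Hence on the grid the integer polynomial $A$ is positive where all $Q_j$ are positive, and negative elsewhere. The same holds for $2A-1$, which takes odd values. This merges an AND, and negating inputs and output merges an OR. Only two rounds are needed, so degrees and bit-lengths stay polynomial. \qed

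\subsection*{A.3\quad The Unit-Cost Solver}

\noindent{\bf Proof of Lemma \ref{lemma:gen}:}

\noindent{\bf Assertion (1):} A moderate set with empty interior lies in the zero set of the product $Q$ of the nonzero polynomials in its encoding. A generic $p$ has $|Q(p)|\geq1/E(N)$, so it avoids the set. A moderate function $h$, extended by $0$ outside its domain, is continuous off such a set. So $|h|$ has a maximum on the compact set $\{|p|\leq E(N),\ |Q(p)|\geq1/E(N)\}$. By quantifier elimination, this maximum is a root of a nonzero integer polynomial of length $2^{\poly(s,N)}$. By Cauchy's bound it is controlled. Note that these bounds depend on $h$ only through the length of its encoding.

\smallskip\noindent{\bf Assertion (2):} Let $Q(p,t)$ range over the polynomials in the definition of $(\sigma',\cdot)$-genericity. At a generic $p$, the leading coefficient of $Q$ in $t$ has modulus at least $1/E(N)$. Let $\cR$ be the set of complex roots of all the $Q(p,\cdot)$. For a product of two such polynomials, the largest modulus of a root and the reciprocal of the least distance between distinct roots are moderate functions of $p$. By Assertion (1) there is an $M_0=\poly(s,N)$ such that the elements of $\cR$ have modulus at most $E(M_0)-1$ and are more than $3/E(M_0)$ apart.

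Put $\eta=1/E(M)$. Then $E(M)$, and at least two of $t,t+\eta,t+2\eta$, are at distance at least $\eta/3$ from $\cR$. At any such number $t'$, factoring $Q(p,\cdot)$ gives $|Q(p,t')|\geq(\eta/3)^{2^{\sigma'}}/E(N)$. \qed

\head{Proof of Theorem \ref{thm:solve}:} We use Lemma \ref{lemma:gen} in two ways. First, we may append a large number $E(M)$ to the parameters and keep them generic. Second, suppose a finite set of numbers depends moderately on the parameters. Then its nonzero elements and their reciprocals are controlled. So signs and equalities among such numbers can be decided exactly from approximations of accuracy $1/E(\poly(s,N))$. We call this an {\em exact test}. Any accuracy of this form can be requested from a recursive call, by increasing $N$.

Since $\dim S_p\leq r$, the $(p,\gamma)$ for which $Z$ is infinite form a moderate set with empty interior. So $Z$ is finite. We construct the algorithm by induction on $r$, for all $e$ and $d$ at once.

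Let $r=0$, so that $Z=S_p$. For each $i$, project $S$ to the coordinates $(p,x_i)$ by quantifier elimination. The $i$-th coordinate of any point of $Z$ is a root of one of the resulting polynomials that does not vanish identically at $p$. Renegar's algorithm \cite{ren} approximates to within $\eps$ all roots of a polynomial of degree $D$ whose roots have modulus at most $R$, using $\poly(D,\log\log(R/\eps))$ arithmetic operations. Apply it, form all $d$-tuples of real parts, and use exact tests to remove repetitions and tuples outside $S_p$.

Now let $r\geq1$. Write $\Phi'=(\Phi_1,\ldots,\Phi_{r-1})$ and $\gamma'=(\gamma_1,\ldots,\gamma_{r-1})$.

\head{Step 1: Preparing $S$.} On $Z$, the numbers $|x|$ and $1/g_i(x)$ are controlled. Append a larger number $R=E(M)$ to $p$, and add the conditions $|x|\leq R$ and $Rg_i(x)\geq1$ to $S$. This leaves $Z$ unchanged. Now each $\overline{S_p}$ is compact and all $g_i$ are positive on it.

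We may partition $S$ into polynomially many short pieces and treat them separately. By genericity, we may discard any piece whose image under $(p,x)\mapsto(p,\Phi(x))$ has empty interior. This applies to pieces with fibers of dimension less than $r$. After a cylindrical decomposition we may thus assume that $S_p$ is a $C^4$ graph over an open subset of the space of $r$ of the coordinates. The Jacobian matrix of $\log\Phi$ in these coordinates is short. By Sard's Theorem we may discard the locus where it is singular. After a further partition, there is one coordinate $t$ such that $(\Phi',t)$ is also a local diffeomorphism on $S_p$.

Let $\partial$ be the vector field on $S_p$ with $\partial\Phi'=0$ and $\partial t=1$. The functions
\[ v:=\partial\log\Phi_r\neq0,\qquad w:=\partial^2\Phi_r/\partial\Phi_r=v+\partial v/v,\qquad\partial w\]
are short. Partitioning once more, we may assume that $v$ and $\partial w$ each have constant sign on $S$, possibly zero for $\partial w$. After each partition we keep only the fiberwise interiors.

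\head{Step 2: Cutting a curve into branches.} The set $C:=\{x\in S_p\mid\Phi'(x)=\gamma'\}$ is a curve with local coordinate $t$. We have
\[\overline C\setminus C\subseteq\{x\in\overline{S_p}\setminus S_p\mid\Phi'(x)=\gamma'\}.\]
Since $\dim(\overline{S_p}\setminus S_p)<r$, the set on the right is finite, and we can list it by induction. Let $\cT$ be its set of $t$-coordinates. Only finitely many points of $C$ lie over $\cT$, and they do not depend on $\gamma_r$. So, by genericity, none of them is in $Z$.

Over $\R\setminus\cT$ the map $t:C\to\R$ is a proper local diffeomorphism. So over each interval of $\R\setminus\cT$ the curve is a finite disjoint union of graphs, and over an unbounded interval it is empty. We treat each bounded interval $(\alpha,\beta)$ in turn. Let $x_1(t),\ldots,x_\nu(t)$ be the branches over it, and put
\[\varphi_i(t):=\mathrm{sign}(v)\,\big(\Phi_r(x_i(t))-\gamma_r\big).\]
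Then $\varphi_i'=|v|\Phi_r>0$, and $(\log\varphi_i')'=w$ is monotone. We must find the zeros of the $\varphi_i$.

Append one more parameter $E(M_1)=1/\Delta$, so large that distinct elements of $\cT\cup t(Z)$ are at least $8\Delta$ apart. The part of $C$ lying over points at distance at least $\Delta/2$ from $\cT$ is compact and depends moderately on the parameters. So on $I:=[\alpha+\Delta/2,\beta-\Delta/2]$ the functions $x_i(t)$ and $v(x_i(t))$ have a controlled Lipschitz constant $A\geq1$. For the same reason, $|\log\varphi_i'|\leq K$ on $I$ for some $K=2^{\poly(s,N)}$. Take rationals $\alpha',\beta'$ within $\Delta$ of $\alpha,\beta$, and put $I':=[\alpha'+2\Delta,\beta'-2\Delta]\subseteq[\alpha+\Delta,\beta-\Delta]$.

\head{Step 3: Evaluating the branches.} {\em For every rational $t\in I'$ and every $M$, we can compute the unordered list of triples $(x_i(t),\varphi_i(t),\varphi_i'(t))$ to within $1/E(M)$ in $\poly(s,N,M)$ steps.} It is essential that this bound does not involve the bit-length of $t$.

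Regard $t$ as a parameter, and adjoin $v$ to $x$ as a coordinate. The resulting short family has fibers of dimension at most $r-1$. So the induction hypothesis, with the equations $\Phi'=\gamma'$, lists the pairs $(x_i(t),v(x_i(t)))$ whenever $(p,t,\gamma')$ is generic. Take $\eta=1/E(M')$ with $M'=\poly(s,N,M)$ large. Run that algorithm with accuracy $\eta$ at $t$, $t+\eta$ and $t+2\eta$, abandoning any run that fails or exceeds its time bound.

By Lemma \ref{lemma:gen}(2), at least two runs are correct. Their lists are within $3A\eta$ of the true list at $t$, up to order. By bipartite matching, find two outputs within $6A\eta$ of each other up to order. One of these two is correct, so both are within $9A\eta$ of the true list. Now compute $\varphi_i$ and $\varphi_i'$ by repeated squaring. This multiplies the error by a controlled factor, so a large $M'$ gives the required accuracy.

\head{Step 4: Getting near a zero.} Let $\tau\in(\alpha,\beta)$ be a zero of some $\varphi_i$, and put
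\[ j:=\#\{i\mid\varphi_i(\tau)\geq0\},\qquad\delta:=\min(\tau-\alpha,\beta-\tau)\geq8\Delta,\qquad\kappa:=8K/\delta.\]
Suppose for now that we know $j$ and the nearer endpoint, say $\alpha$. The $j$-th largest of the $\varphi_i(t)$ vanishes at $\tau$ and increases on $I$ with slope at least $e^{-K}$. So for any $t\in I'$, Step 3 either tells us on which side of $t$ the zero $\tau$ lies, or shows that $t$ already approximates $\tau$ as closely as we want.

Consider the points $t_\ell:=\min(\alpha'+2^\ell\Delta,\ \beta'-2\Delta)$ for $1\leq\ell\leq2^{\poly(s,N)}$. Each is computable in $\poly(s,N)$ steps. The first lies below $\tau$ and the last lies above it. Binary search on $\ell$ finds $t_\ell<\tau<t_{\ell+1}$, and then $t_{\ell+1}-t_\ell\leq2^\ell\Delta<\tau-\alpha'\leq2\delta$. After $\lceil\log_2(128K)\rceil$ ordinary bisections we have a $t$ with
\[ h:=|t-\tau|\leq\delta/(64K)=1/(8\kappa).\]

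\head{Step 5: Newton's method on unlabeled branches.} At any point within $\delta/4$ of $\tau$, the monotone function $(\log\varphi_i')'$ lies between its averages over the two adjacent intervals of length $\delta/4$. These intervals lie in $I$, so $|(\log\varphi_i')'|\leq\kappa$ there. For $h\leq1/(8\kappa)$ and $\xi$ between $t$ and $\tau$ we thus have $|\varphi_i'(\xi)/\varphi_i'(t)-1|\leq2\kappa h$. By the Mean Value Theorem, every $i$ satisfies
\[ t-\frac{\varphi_i(t)}{\varphi_i'(t)}=\tau-\frac{\varphi_i(\tau)}{\varphi_i'(t)}+\theta_i\qquad\text{with }|\theta_i|\leq2\kappa h^2.\]
Exactly $j$ of the numbers $-\varphi_i(\tau)/\varphi_i'(t)$ are nonpositive, and one of these is zero. So the $j$-th smallest of the left-hand sides is within $2\kappa h^2$ of $\tau$. Take it as the next $t$, computing it by Step 3 with a fixed error $\eta\leq1/(16\kappa)$. The new distance to $\tau$ is at most $\max(4\kappa h^2,2\eta)$. After $\ell$ iterations it is at most $\max(2^{-2^\ell}/(4\kappa),2\eta)$. Hence $\poly(s,N)$ iterations reach any prescribed accuracy $1/E(\poly(s,N))$.

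\head{Step 6: Collecting the zeros.} Run Steps 4 and 5 for every $j\leq\nu$ and both endpoints, abandoning any run that fails or leaves $I'$. The run with the correct choices stays in $I'$. So the resulting candidates include an approximation to every zero of every $\varphi_i$.

At each candidate $t$, evaluate all the branches, and keep the points $x_i(t)$ for which $|\varphi_i(t)|$ is below a threshold $1/E(\poly(s,N))$. If $\varphi_i$ has no zero in $I$, then $|\varphi_i|$ is smallest at an endpoint of $I$, where its reciprocal is controlled. If $\varphi_i(\tau)=0$, then $e^{-K}|t-\tau|\leq|\varphi_i(t)|\leq e^K|t-\tau|$. Choose the threshold small enough, and then the candidates accurate enough. We then keep only approximations to points of $Z$, and at least one for each point over $(\alpha,\beta)$. Exact tests remove the repetitions.

We have made $\poly(s,N)$ recursive calls, each with precision parameter $\poly(s,N)$. The recursion has depth $r$, and each level adds a bounded number of dimensions. So the total number of steps is $\poly(s,N)$. \qed

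\end{document}
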